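# Quiver gauge theories for Calabi–Yau cones with $U(1)^2$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which three-dimensional Calabi–Yau cones with $U(1)^2$ symmetry are described by a quiver, in the sense of non-commutative crepant resolutions, and we construct one whenever it exists. The only obstruction is the absence of an ordinary crepant resolution, and it reduces to a congruence. The number of gauge groups is given by a formula that generalizes the area of the toric diagram. The construction covers the irregular non-toric Sasaki–Einstein manifolds of Süß, and infinitely many cones that cannot be reached by deforming a toric superpotential. In all cases the central charge agrees with the volume.

## 1 Introduction

The AdS/CFT correspondence associates a superconformal gauge theory to a Calabi–Yau cone $X$ over a Sasaki–Einstein manifold $H$. When $H$ has $U(1)^3$ isometry, the gauge theory is given by a dimer model, and the number of gauge groups is twice the area of the toric diagram [2, 3].

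Butti, Forcella and Zaffaroni [1] obtained theories with $U(1)^2$ or $U(1)$ isometry, called $T^2$ and $T^1$ theories, by adding terms to a toric superpotential. They matched central charges with volumes, assuming a rule for counting mesons. They also pointed out that for a general non-toric cone even the number of gauge groups was unknown.

These deformations have since been studied further [4]. Quivers have also been found for del Pezzo cones [5], for hypersurfaces $uv=f(x,y)$ [6], and for other special families [7, 8]. The existence of the metric is now decided by K-stability [9], which led to irregular non-toric examples [10]. Fazzi and Tomasiello [7] observed that many K-stable $T^2$ cones have no quiver at all. To our knowledge, no general criterion or construction has been given beyond the toric case. Here we give both, for all $T^2$ cones.

We use the standard algebraic notion of a quiver for $X={\rm Spec}\,S$, namely a non-commutative crepant resolution [5, 7]. This is an algebra
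$$\Lambda={\rm End}_S(M_1\oplus\dots\oplus M_F)$$
that is Cohen–Macaulay over $S$ and has finite global dimension, the $M_i$ being distinct indecomposable graded reflexive modules. The gauge groups are $SU(d_iN_c)$ with $d_i={\rm rk}\,M_i$. The chiral fields are the irreducible maps $M_i\to M_j$. The relations of the completion of $\Lambda$ are the F-terms of a formal superpotential [11]. The number $F$ depends only on $X$, because all such algebras are derived equivalent [12].

We will see that a $T^2$ cone is fibred over a surface $Z=\mathbb C^2/\Gamma$, with $\Gamma\subset SL(2,\mathbb C)$ finite. The generic fibre is $\mathbb C^*$, and it degenerates over a divisor $\Delta$. Let $\tilde Z$ be the minimal resolution of $Z$.

**Main result.** *For a $T^2$ cone $X$ the following are equivalent:*

*(a) $X$ has a quiver;*

*(b) $X$ has a projective crepant resolution;*

*(c) each component of $\Delta$ has smooth strict transform in $\tilde Z$.*

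*When they hold, a quiver is given by the construction of Section 4, and*
$$F=n+2\sum_i w_i. \tag{1.1}$$
*Here $n$ counts the components of $\Delta$ with multiplicity, and the widths $w_i$ are defined in (2.2).*

The symmetry assumption cannot be weakened to $U(1)$. Dao's $T^1$ cone $x_0^4+x_1^3+x_2^3+x_3^3=0$ satisfies (b) but not (a) [13]. Our result concerns the holomorphic data of the theory. The existence of a Ricci-flat metric is a separate question [9, 10], and we do not prove that the infrared fixed point exists.

The construction draws on several earlier ideas. Fock and Marshakov [14] describe toric dimers by pairs of words in an affine Weyl group of type $A$. Our words can be of any ADE type, and they enter through the tilting ideals of [12, 15]. For cyclic $\Gamma$, the modules we attach to $\Delta$ include those of the Grassmannian cluster categories of [16].

Section 2 describes the geometry and proves that (a) implies (b) and (b) implies (c). Section 3 treats the analogous problem on surfaces. The quiver is built in Section 4 and illustrated in Section 5. Section 6 contains the general proof, and Section 7 compares central charges and volumes. Appendix A collects the algebra we use, and Appendix B contains a counting argument.

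## 2 The geometry of $T^2$ cones

A $T^2$ cone is a normal Gorenstein threefold $X={\rm Spec}\,S$ with rational singularities and an effective action of $\mathbb T=(\mathbb C^*)^2$. We require some one-parameter subgroup to have positive weights on the ideal $\mathfrak m$ of the tip. The singularity need not be isolated, and toric cones are included.

### 2.1 Reduction to an ADE surface

Let $m_0$ be the charge of the holomorphic volume form $\Omega$. A nontrivial one-parameter subgroup with non-negative weights on $S$ gives $\Omega$ positive weight. Indeed, $\Omega$ is regular on an equivariant resolution. There the generic orbit tends to a fixed point whose tangent weights are non-negative and not all zero.

It follows that $m_0\neq0$. Moreover the identity component $G\cong\mathbb C^*$ of $\ker m_0$ defines a grading $S=\bigoplus_k S_k$ in which both signs occur. Set
$$Z={\rm Spec}\,S_0,\qquad Z_\pm={\rm Proj}\bigoplus_{k\ge0}S_{\pm k}.$$
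The maps $Z_\pm\to Z$ are projective and birational. We have $Z_\pm=X_\pm/G$, where $X_+$ (resp. $X_-$) is the open set on which some function of positive (resp. negative) degree is nonzero.

Choose a $\mathbb T$-homogeneous rational function $u$ of degree one. Demazure's construction [17] gives ample $\mathbb Q$-divisors $D_\pm$ on $Z_\pm$ such that
$$S_{\pm k}=H^0(Z_\pm,kD_\pm)\,u^{\pm k},\qquad k\ge0. \tag{2.1}$$
The denominators of $D_\pm$ are the orders of the stabilizers along divisors of $X_\pm$. A nontrivial element of finite order that preserves $\Omega$ cannot fix a divisor pointwise. So $D_\pm$ are integral, and $X_\pm$ is a principal $G$-bundle over the smooth locus of $Z_\pm$.

Write $\Omega=\omega\wedge du/u$. The two-form $\omega$ then has no zeros or poles on $Z_\pm$, and hence none on $Z$. Since $Z$ has rational singularities [17], it is of the form $\mathbb C^2/\Gamma$, and $Z_\pm$ are crepant partial resolutions. They are dominated by $\tilde Z$ and agree with $Z$ over $U=Z\setminus0$.

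On $Z$ the divisor $\Delta=-(D_++D_-)$ is effective, because $S_kS_{-k}\subset S_0$. Locally over $U$ the cone is $\{uv=f\}$, with $f$ an equation of $\Delta$. Hence $X_+\cap X_-$ is the part of $X$ over $U\setminus\Delta$, and the complement of $X_+\cup X_-$ has dimension at most one.

Pulling back to $\tilde Z$, with exceptional curves $E_1,\dots,E_r$, we define rational numbers $w_i$ by
$$-(D_++D_-)=\tilde\Delta+\sum_i w_iE_i, \tag{2.2}$$
where a tilde denotes the strict transform. For a $\mathbb Q$-divisor $D$ on $\tilde Z$ put
$$\ell(D)=\sum_{\alpha>0}D\cdot\alpha .$$
The sum runs over the positive roots, viewed as combinations of the $E_i$. Since $\ell(E_i)=-2$, formula (1.1) is equivalent to
$$F=\ell(D_+)+\ell(D_-)+\sum_{C\subset\Delta}\big(\ell(\tilde C)+1\big), \tag{2.3}$$
with the components $C$ repeated according to their multiplicity.

### 2.2 The obstruction

That (a) implies (b) is a theorem of Van den Bergh [5, §6]. We now show that (b) implies (c).

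Let $Y\to X$ be a projective crepant resolution. The connected group $G$ preserves the crepant valuations and the divisor classes, so it acts on $Y$. Over each point of a component $C$ of $\Delta$ there is a fixed point of $X$. By Borel's theorem there is also one of $Y$. As $G$ fixes no divisor, some smooth fixed curve $C'\subset Y$ dominates $C$. Its normal weights are $(1,-1)$, because the action is effective and preserves $\Omega$.

Linearize an ample bundle on $Y$ with weight zero along $C'$, and let $Z'\to Z$ be the GIT quotient. It is normal, and projective and birational over $Z$. By the slice theorem, the quotient map near $C'$ is $(t,u,v)\mapsto(t,uv)$. So $C'$ embeds in the smooth locus of $Z'$ as the strict transform of $C$.

The generic point of any divisor of $Z'$ comes either from a free stable orbit or from a fixed curve of this kind. In both cases $\omega$ is regular and nonzero there. Thus $Z'$ is crepant, and $\tilde Z\to Z'$ is an isomorphism near $C'$. This proves (c).

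Condition (c) is easy to test, because $\Delta$ is invariant under $\mathbb T/G$. Up to a finite cover, this group acts linearly on $\mathbb C^2$ and commutes with $\Gamma$. Let $p>0$ be the weight of $\omega$, which is the divisibility of $m_0$ in the charge lattice. The two tangent weights at a fixed point of $\tilde Z$ add up to $p$.

If $p=1$, only one of these weights is positive, so each $\tilde C$ is locally a coordinate axis and is smooth. This covers every non-cyclic $\Gamma$, since then $\mathbb T/G$ acts by scalars and $-1\in\Gamma$.

For $\Gamma=\mathbb Z_g$, choose diagonal coordinates $x,y$. Then $xy$ has weight $p$, and $x^g$ has a weight $q$ prime to $p$. The axes have smooth strict transforms. The tangent weights in the toric charts of $\tilde Z$ are $(q-ip,\,(i+1)p-q)$. So for $p>1$ any other invariant curve is parametrized by $t\mapsto(t^{q'},c\,t^{p-q'})$, where $q'$ is the remainder of $q$ modulo $p$. We conclude:

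> *Condition (c) fails exactly when $\Gamma$ is cyclic, $\Delta$ has a component other than the axes, and $q\not\equiv\pm1 \pmod p$.*

In particular it always holds for $p=1,2,3,4,6$.

## 3 Tilting bundles: the two-dimensional case

Let $Z'$ be one of $Z_\pm$ or $\tilde Z$. By a bundle on $Z'$ we mean a reflexive sheaf, or equivalently a vector bundle on the associated smooth orbifold. Thus ${\rm Ext}^i(\mathcal V,\mathcal W)=H^i(Z',\mathcal Hom(\mathcal V,\mathcal W))$, which vanishes for $i\ge2$.

All our sheaves are equivariant for the residual $\mathbb C^*$. We allow maps of all weights and ignore shifts of this grading. We may then pass to completions at the tip, so Krull–Schmidt and results over complete local rings apply. We write ${\rm add}\,A$ for the summands of finite sums of copies of $A$.

If $E$ is the fibre of $Z'$ over $0$, local duality gives
$$H^1_E\big(Z',\mathcal Hom(\mathcal V,\mathcal W)\big)\cong{\rm Ext}^1(\mathcal W,\mathcal V)^*. \tag{3.1}$$
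Hence, if ${\rm Ext}^1(\mathcal W,\mathcal V)=0$, every map $\mathcal V\to\mathcal W$ defined over $U$ extends to $Z'$.

Let $\Theta$ be the sum of the $r+1$ indecomposable bundles on $U$, and let $\Pi={\rm End}\,\Theta$. A *tilting bundle* is a bundle $\mathcal T$ without repeated summands that generates the derived category of the orbifold and has ${\rm Ext}^1(\mathcal T,\mathcal T)=0$. The basic example is the tautological bundle $\tilde{\mathcal T}$ on $\tilde Z$ (Appendix A). For tilting bundles we write $\mathcal T\le\mathcal T'$ if ${\rm Ext}^1(\mathcal T,\mathcal T')=0$. We need three properties.

**(T1)** *Tilting bundles exist. Each restricts to $\Theta$ on $U$ and has endomorphism algebra $\Pi$.*

Let $\pi:\tilde Z\to Z'$ be the contraction and let $\mathcal E=\mathcal End\,\tilde{\mathcal T}$. The Leray sequence gives $R^1\pi_*\mathcal E=0$ and $H^1(\pi_*\mathcal E)=0$. Duality for $\pi$ then shows that $\pi_*\mathcal E$ is reflexive. Since $\mathcal O$ is a summand of $\tilde{\mathcal T}$, the sheaf $\mathcal T_\circ=\pi_*\tilde{\mathcal T}$ is a bundle, with ${\rm RHom}(\mathcal T_\circ,\mathcal T_\circ)=\Pi$.

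As $\Pi$ has finite global dimension, $\mathcal T_\circ$ defines a semiorthogonal decomposition. Objects orthogonal to $\mathcal T_\circ$ are supported on $E$, so Serre duality makes the decomposition orthogonal. A bundle has no summand supported on $E$. Therefore $\mathcal T_\circ$ generates all bundles, and it is tilting.

Any tilting bundle has $r+1$ summands, this being the rank of K-theory. By (3.1) they remain distinct and indecomposable on $U$, which proves (T1).

Suppose that $\mathcal T$ is tilting and ${\rm Ext}^1(\mathcal T,\mathcal V)=0$. The $\Pi$-module ${\rm Hom}(\mathcal T,\mathcal V)$ is torsion free, so it has projective dimension at most one. This gives an exact sequence
$$0\to\mathcal P_1\to\mathcal P_0\to\mathcal V\to0,\qquad \mathcal P_0,\mathcal P_1\in{\rm add}\,\mathcal T. \tag{3.2}$$

**(T2)** *The relation $\le$ is a partial order. Comparable tilting bundles are joined by finite maximal chains, all of the same length. For a single step $\mathcal T<\mathcal T'$ there is an inclusion $\mathcal T'\subset\mathcal T$, bijective over $U$, such that ${\rm Hom}(\mathcal T,\mathcal T')$ has codimension one in ${\rm End}\,\mathcal T$.*

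Transitivity follows from (3.2), since ${\rm Ext}^1$ is right exact. If $\mathcal T\le\mathcal T'$, then ${\rm Hom}(\mathcal T,\mathcal T')$ is one of the tilting modules $I_w$ of Appendix A, with $w$ in the affine Weyl group $W$.

For $v\le w$ in the weak order, let $\mathcal K$ be the complex with ${\rm RHom}(\mathcal T,\mathcal K)=I_v$. It has a left resolution by ${\rm add}\,\mathcal T$, so it has no cohomology in positive degrees. It also has a finite right resolution by ${\rm add}\,\mathcal T'$, because ${\rm RHom}(\mathcal K,\mathcal T')$ is concentrated in degree zero. Hence $\mathcal K$ is a bundle.

So the tilting bundles above $\mathcal T$ form a lower set of $W$ in the weak order. A single step corresponds to one of the codimension one ideals $I_{s_i}$. This proves (T2).

**(T3)** *If $D$ is an ample Weil divisor on $Z'$, some tilting bundle satisfies $\mathcal T\le\mathcal T(D)$. If $D$ is a nef divisor on $\tilde Z$, then $\tilde{\mathcal T}\le\tilde{\mathcal T}(D)$. In both cases the chain has $\ell(D)$ steps.*

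A nef divisor on $\tilde Z$ is globally generated, so $\tilde{\mathcal T}(D)$ is a quotient of copies of $\tilde{\mathcal T}$. This gives the second claim.

Now let $D$ be ample. By Serre vanishing, any two tilting bundles have a common lower bound $\mathcal T_\circ(-jD)$ with $j\gg0$. So does the whole family $\{\mathcal T_\circ(kD)\}_{k\ge0}$.

Nonempty subsets of $W$ have greatest lower bounds. The family therefore has a greatest lower bound $\mathcal T$ among the bundles above any chosen lower bound. Lowering that choice does not change $\mathcal T$, so $\mathcal T$ is the greatest lower bound among all tilting bundles. But $\mathcal T(-D)$ is also a lower bound for the family. Hence $\mathcal T(-D)\le\mathcal T$, as required. The steps are counted in Appendix B.

## 4 Non-toric quivers

From now on we assume (c). By Section 2.1, a $G$-graded reflexive $S$-module is the same as a *pair* $A=(A^+,A^-)$ of bundles on $Z_+$ and $Z_-$, identified over $U\setminus\Delta$. The module is
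$$M(A)=\bigoplus_{k\in\mathbb Z}\Big(H^0\big(A^+(kD_+)\big)\cap H^0\big(A^-(-kD_-)\big)\Big)u^k .$$
The maps of degree zero and the shift of grading are
$${\rm Hom}(A,B)={\rm Hom}(A^+,B^+)\cap{\rm Hom}(A^-,B^-),\qquad A(1)=\big(A^+(D_+),A^-(-D_-)\big).$$

Take tilting bundles $\mathcal T^\pm$ on $Z_\pm$ and a divisor $\delta$ supported on $\Delta$. By (T1) there is an isomorphism $\mathcal T^+(\delta)|_U\cong\mathcal T^-|_U$, unique up to automorphisms of $\mathcal T^+$. We call the resulting pair a *slice* and denote it by $\Sigma(\mathcal T^+,\mathcal T^-,\delta)$. Its shift is
$$\Sigma(\mathcal T^+,\mathcal T^-,\delta)(1)=\Sigma\big(\mathcal T^+(D_+),\,\mathcal T^-(-D_-),\,\delta+\Delta\big). \tag{4.1}$$

The idea is to pass from a slice to its shift by elementary moves, collecting the modules met on the way. Use (T3) to choose $\mathcal T^\pm\le\mathcal T^\pm(D_\pm)$, and start from $\Sigma_0=\Sigma(\mathcal T^+,\mathcal T^-,0)$. Then:

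1. raise $\mathcal T^+$ to $\mathcal T^+(D_+)$, in $\ell(D_+)$ steps;
2. lower $\mathcal T^-$ to $\mathcal T^-(-D_-)$, in $\ell(D_-)$ steps;
3. raise $\delta$ from $0$ to $\Delta$, one component at a time.

By (4.1) we arrive at $\Sigma_0(1)$. Repeating periodically gives slices $\Sigma_j$ for all $j\in\mathbb Z$. To each move we attach a pair $B_j$, called a *block*. For moves 1 and 2 it is $B_j=\Sigma_j\oplus\Sigma_{j+1}$.

A move $\delta\to\delta+C$ needs additional modules. Consider the pairs $A$ such that
$$A^\pm\in{\rm add}\,\Sigma_j^\pm,\qquad A^+(\delta)\subset A^-\subset A^+(\delta+C)\ \text{ over }U. \tag{4.2}$$
Apply ${\rm Hom}(\Theta,-)$ to the first inclusion. By (T1), such pairs are the same as inclusions $P^+\subset P^-$ of projective $\Pi$-modules whose cokernel is killed by the ideal $J$ of $C$. The slice $\Sigma_j$ corresponds to $\Pi\subset\Pi$. The slice $\Sigma_{j+1}$ corresponds to $Q\subset\Pi$, where $Q={\rm Hom}(\Theta,\Theta(-C))$.

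The curve $\tilde C$ is nef, so on $\tilde Z$ there is a maximal chain
$$\tilde{\mathcal T}=\mathcal T_0<\mathcal T_1<\dots<\mathcal T_l=\tilde{\mathcal T}(\tilde C),\qquad l=\ell(\tilde C).$$
By (T2), the modules $I_k={\rm Hom}(\tilde{\mathcal T},\mathcal T_k)$ form a decreasing chain of finite codimension in $\Pi$. Since $\mathcal T_l(-\tilde C)\cong\tilde{\mathcal T}$, equation (3.1) gives ${\rm RHom}(\tilde{\mathcal T},\mathcal T_l(-\tilde C))=Q$. Hence $Q\subset I_l$, and we can define
$$N_k=I_k/Q\subset\Pi/Q,\qquad\text{with}\qquad N_l={\rm Hom}\big(\tilde{\mathcal T},\mathcal T_l|_{\tilde C}\big). \tag{4.3}$$
Each $N_k$ is killed by $J$ and has depth one. Its projective resolution $0\to P_k^+\to P_k^-\to N_k\to0$ is therefore a pair $A_k$ of the form (4.2), and $A_0=\Sigma_{j+1}$. The block is
$$B_j=\Sigma_j\oplus A_0\oplus\dots\oplus A_l .$$

**The quiver.** *Let $M_1,\dots,M_F$ be the modules of the indecomposable summands of the blocks, taken up to shift. Then $\Lambda={\rm End}_S(\bigoplus M_i)$ is a quiver for $X$, and $F$ is given by (2.3).*

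We prove this in Section 6, after looking at some examples.

## 5 Examples

### 5.1 Toric cones and generalized conifolds

Let a toric diagram have left and right boundaries $\lambda(h)$ and $\rho(h)$, for $0\le h\le g$, and let $G$ act in the horizontal direction. Then $\Gamma=\mathbb Z_g$, and on $\tilde Z$
$$D_+=\sum_h\lambda(h)E_h,\qquad D_-=-\sum_h\rho(h)E_h,$$
where $E_0$ and $E_g$ are the two non-compact toric curves. So $w_h=\rho(h)-\lambda(h)$ is the width of the diagram at height $h$. Formula (1.1) becomes $F=w_0+w_g+2\sum_{0<h<g}w_h$, which is twice the area.

For the generalized conifolds of [1], $\Gamma$ is trivial and $\Delta$ consists of $n$ lines, so $F=n$.

### 5.2 The irregular manifolds of Süß

For odd $k\ne3$, Süß [10] found irregular non-toric Sasaki–Einstein metrics on the connected sum of $k$ copies of $S^2\times S^3$. They depend on distinct points $y_1,\dots,y_k\in\mathbb C^*$. The functions of charge $(j,m)$, with $j\le m$, are the sections on $\mathbb P^1$ of
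$$\frac{m+2j}{5}[0]+\frac{m-2j}{3}[\infty]+\min(0,j)\sum_i[y_i],$$
and $j$ is the $G$-degree.

For $j\ge0$ the monomial $z^e$ is allowed when $m+he+j\lambda\ge0$ for $(\lambda,h)=(-2,-3),(-1,0),(2,5)$. Thus $\Gamma=\mathbb Z_8$, and $Z_+$ extracts only the curve at $h=0$. This is the third of the seven exceptional curves, so it occurs in $3\cdot5=15$ positive roots. The degree of $D_+$ on it is $\frac35-\frac13=\frac4{15}$, which gives $\ell(D_+)=4$.

For $j<0$ the functions are $\prod_i(z-y_i)^{|j|}$ times monomials constrained only at $h=-3$ and $h=5$. Hence $Z_-=Z$ and $\ell(D_-)=0$. The divisor $\Delta$ consists of the $k$ curves $z=y_i$. Each is transverse to the curve at $h=0$, so $\ell(\tilde C)=15$.

These manifolds therefore have quivers, for every choice of the $y_i$, with
$$F=16k+4 .$$

### 5.3 Cones with unequal ranks

Let $\alpha,\beta\ge2$ be coprime, and consider
$$X=\{uv=x^\alpha-y^\beta\}/\mathbb Z_{\alpha+\beta}.$$
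The coordinates $x,y$ have weights $1,-1$, and the weights of $u,v$ add up to $\alpha$. A Ricci-flat cone metric exists when $\alpha<2\beta$ and $\beta<2\alpha$ [9].

Here $Z_\pm=Z$ and $p=1$. The divisor $\Delta$ is a single curve with $\ell(\tilde C)=\alpha\beta$, so $F=\alpha\beta+1$. This is the size of a cluster for the Grassmannian ${\rm Gr}(\alpha,\alpha+\beta)$, as expected from [16].

The hypersurface is factorial, so $X$ has at most $\alpha+\beta$ reflexive modules of rank one. Every quiver for $X$ thus has at least $(\alpha-1)(\beta-1)$ nodes with $d_i>1$. None of them is a deformation of a toric quiver as in [1], where all $d_i=1$.

As an illustration, take $uv=x^2-y^3$, with degrees $(3,3,3,2)$ for $(u,v,x,y)$, and let $\mathbb Z_5$ act through the degree. The R-charge is $2/5$ of the degree. There are five modules $L_0,\dots,L_4$ of rank one. The other two, $K_0$ and $K_1$, are consecutive shifts of the unique non-free indecomposable Cohen–Macaulay module of the hypersurface.

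That module has rank two, generators of degrees $1,1,2,2$, and an endomorphism of degree one. The determinants of pairs of generators are $y,u,x,x,v,y^2$. Discarding the maps that factor leaves the following fields, where $\Rightarrow$ denotes two arrows.

| $R$ | chiral fields |
|---|---|
| $2/5$ | $L_4\Rightarrow K_0\Rightarrow L_1$, $\quad L_0\Rightarrow K_1\Rightarrow L_2$, $\quad K_0\to K_1$ |
| $4/5$ | $K_1\Rightarrow L_3\Rightarrow K_0$, $\quad L_1\to L_3\to L_0$, $\quad L_2\to L_4$ |
| $6/5$ | three arrows $L_1\to L_4$, three arrows $L_2\to L_0$ |

At large $N_c$,
$$\frac{{\rm tr}R^3}{N_c^2}=13-20\cdot\frac{27}{125}-\frac{11}{125}+\frac6{125}=\frac{216}{25},\qquad a=\frac9{32}{\rm tr}R^3=\frac{243}{100}N_c^2 .$$
The normalized volume is
$$V=\frac{{\rm Vol}(H)}{\pi^3}=\frac15\cdot\frac6{54}\cdot\Big(\frac53\Big)^3=\frac{25}{243},$$
and indeed $a=N_c^2/(4V)$.

## 6 The general proof

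We call an object *regular* if its endomorphism algebra has finite global dimension. We use the two elementary criteria (R1) and (R2) of Appendix A.

### 6.1 Ordering the pairs

Write $A\preceq B$ if
$${\rm Ext}^1(A^+,B^+)=0={\rm Ext}^1(B^-,A^-)$$
and if, for some $\delta$, we have $A^-\subset A^+(\delta)$ and $B^+(\delta)\subset B^-$ over $U$.

Along our sequence $\mathcal T^+$ and $\delta$ increase, while $\mathcal T^-$ decreases. Hence any finite sum of blocks $B_i$ with $i<j$ precedes any finite sum of blocks $B_k$ with $k\ge j$. Note that $\Sigma_j$ is a summand of both $B_{j-1}$ and $B_j$.

If $A\preceq B$, a map $A^+\to B^+$ sends $A^-$ into $B^-$ over $U$. By (3.1) it does so over all of $Z_-$. The same argument applies to maps $B^-\to A^-$. Therefore
$${\rm Hom}(A,B)={\rm RHom}(A^+,B^+),\qquad{\rm Hom}(B,A)={\rm RHom}(B^-,A^-). \tag{6.1}$$

### 6.2 A single block

We show that each block is regular. We also show that, besides the summands of $\Sigma_j$, it has one indecomposable summand for moves 1 and 2, and $\ell(\tilde C)+1$ for move 3.

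Each slice is regular, since its endomorphism algebra is $\Pi$. For move 1, (T2) gives an inclusion $\Sigma_{j+1}\subset\Sigma_j$ that is the identity on $Z_-$. By (6.1), every map $\Sigma_{j+1}\to\Sigma_j$ factors through it, and ${\rm Hom}(\Sigma_j,\Sigma_{j+1})$ has codimension one in ${\rm End}\,\Sigma_j$. So (R2) applies. Move 2 is the same with the two slices exchanged.

For move 3 we first treat $N_0\oplus\dots\oplus N_l$. By (c), the curve $\tilde C$ is smooth, hence an affine line. This is the only place where (c) is used. By (4.3), $N_l$ is then a sum of copies of one module with endomorphism ring $\mathbb C[t]$, so it is regular.

For $k<l$ let $\bar I_k=I_k/I_{k+1}=N_k/N_{k+1}$. Apply ${\rm Hom}(I_k,-)$ and ${\rm Hom}(I_{k+1},-)$ to $0\to I_{k+1}\to I_k\to\bar I_k\to0$. Both sequences stay exact, because $\mathcal T_k,\mathcal T_{k+1}\le\mathcal T_{k+1}$. From (T2) and (3.1) respectively we get
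$$\dim{\rm Hom}(I_k,\bar I_k)=1,\qquad{\rm Hom}(I_{k+1},\bar I_k)=0 .$$
For $m>k$ the module $I_m$ is a quotient of copies of $I_{k+1}$, and so is $N_m$. Hence every map $N_m\to N_k$ lands in $N_{k+1}$. Moreover ${\rm Hom}(N_k,N_{k+1})$ has codimension one in ${\rm End}\,N_k$. By (R2) and descending induction, $\bigoplus N_k$ is regular and has $l+1$ distinct indecomposable summands.

Now return to pairs. Every map $N_m\to N_k$ lifts to a map $A_m\to A_k$. A map into $A_k$ that is zero on cokernels factors uniquely through the pair $(P_k^+\subset P_k^+)$, which lies in ${\rm add}\,\Sigma_j$.

So the quotient of ${\rm End}\,B_j$ by the maps factoring through ${\rm add}\,\Sigma_j$ is ${\rm End}(\bigoplus N_k)$. The projective modules of this quotient have projective dimension at most one over ${\rm End}\,B_j$. Thus all modules vanishing on $\Sigma_j$ have finite projective dimension, and (R1) shows that $B_j$ is regular.

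### 6.3 Gluing the blocks

Suppose that $A\preceq B$ and that a slice $\Sigma$ is a summand of both. Then the following hold.

**(G1)** *If $K^\bullet$ is a bounded complex in ${\rm add}\,A$ and ${\rm Hom}(\Sigma,K^\bullet)$ is exact, then ${\rm Hom}(B,K^\bullet)$ is exact. The same is true with $A$ and $B$ exchanged.*

By (6.1), ${\rm RHom}(\Sigma^-,K^{\bullet-})=0$. Since $\Sigma^-$ generates, $K^{\bullet-}$ is exact. Hence ${\rm Hom}(B,K^\bullet)={\rm RHom}(B^-,K^{\bullet-})$ is exact. For the other case use $Z_+$.

**(G2)** *Every map between $A$ and $B$, in either direction, factors through ${\rm add}\,\Sigma$.*

Resolve $B^+$ by ${\rm add}\,\Sigma^+$ as in (3.2). Since ${\rm Ext}^1(A^+,\Sigma^+)=0$, any map $A^+\to B^+$ lifts to $\mathcal P_0$. By (6.1) both factors are maps of pairs. For maps $B\to A$ use $Z_-$.

It follows that $A\oplus B$ is regular whenever $A$ and $B$ are. Indeed, by (G2) a module vanishing on $\Sigma$ is the sum of one vanishing on $B$ and one vanishing on $A$. Resolve the first over ${\rm End}\,A$. By (G1) the same complex resolves it over ${\rm End}(A\oplus B)$. The second is treated symmetrically, and (R1) applies. By induction, every finite sum of consecutive blocks is regular.

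The $G$-graded $\Lambda$-modules are the modules over the category formed by all the blocks. Take the simple module attached to an indecomposable pair $A$. The shifts of $A$ are pairwise non-isomorphic, so $A$ occurs in only finitely many blocks. Choose a sum $B_i\oplus\dots\oplus B_{k-1}$ containing all of these. Then $A$ is not a summand of $\Sigma_i$ or $\Sigma_k$.

Over this sum the simple module has a finite projective resolution $K^\bullet$. Both ${\rm Hom}(\Sigma_i,K^\bullet)$ and ${\rm Hom}(\Sigma_k,K^\bullet)$ are exact. By (G1), ${\rm Hom}(B_m,K^\bullet)$ is exact for every remaining block, so $K^\bullet$ is also a resolution over $\Lambda$. All graded simple modules thus have finite projective dimension, and **$\Lambda$ has finite global dimension.**

We can also count the nodes. By (G2), an indecomposable summand of $B_j$ that is not in $\Sigma_j$ occurs in no earlier block. Each indecomposable is therefore new in exactly one block. Summing the counts of Section 6.2 over one period gives (2.3).

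### 6.4 The Cohen–Macaulay property

Let $A,B$ be indecomposable summands of blocks, and put $\mathcal H={\rm Hom}_S(M(A),M(B))$. This module is reflexive, and our collection is closed under shifts. It is therefore enough to show that the local cohomology $H^2_{\mathfrak m}(\mathcal H)$ vanishes in $G$-degree zero.

A reflexive module is Cohen–Macaulay away from the tip, and $\Omega$ has degree zero. Local duality then makes $H^2_{\mathfrak m}(\mathcal H)_0$ dual to $H^2_{\mathfrak m}(\mathcal H^\vee)_0$. So we are free to exchange $A$ and $B$.

Let $\mathfrak n\subset S_0$ be the ideal of the tip of $Z$. The ideal $\mathfrak m$ is generated by $\mathfrak n$, $S_{>0}$ and $S_{<0}$. Hence $R\Gamma_{\mathfrak m}(\mathcal H)$ is obtained by applying $R\Gamma_{\mathfrak n}$ to the total complex of
$$\mathcal H\to R\Gamma(X_+,\mathcal H)\oplus R\Gamma(X_-,\mathcal H)\to R\Gamma(X_+\cap X_-,\mathcal H).$$
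The last term does not contribute, because $X_+\cap X_-$ lies over $U$. In degree zero we find $H^2_{\mathfrak m}(\mathcal H)_0=H^1_{\mathfrak n}(\mathcal C)$, where
$$\mathcal C={\rm Cone}\big[{\rm Hom}(A,B)\to{\rm RHom}(A^+,B^+)\oplus{\rm RHom}(A^-,B^-)\big].$$

If $A\preceq B$, then (6.1) gives $\mathcal C={\rm RHom}(A^-,B^-)$. By (3.1), $H^1_{\mathfrak n}(\mathcal C)={\rm Ext}^1(B^-,A^-)^*=0$.

The only other possibility is that $A$ and $B$ lie in one block of type 3. It suffices to take $A=A_k$ and $B=A_m$ with $k\le m$. Then $\mathcal C$ is the sum of ${\rm Hom}(P_k^+,P_m^+)$ and ${\rm Hom}(P_k^-,P_m^-)$ inside ${\rm Hom}(P_k^+,P_m^-)$, and there is an exact sequence
$$0\to\mathcal C\to{\rm Hom}(P_k^+,P_m^-)\to{\rm Ext}^1_\Pi(N_k,N_m)\to0 .$$
The middle term has depth two. So we must show that ${\rm Ext}^1_\Pi(N_k,N_m)$ has no nonzero submodule of finite length.

From $N_k=I_k/Q$ we get the exact sequence
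$${\rm Hom}(I_k,N_m)\to{\rm Hom}(Q,N_m)\to{\rm Ext}^1(N_k,N_m)\to{\rm Ext}^1(I_k,N_m).$$
The last group vanishes: $I_k$ has projective dimension at most one, so that group is a quotient of ${\rm Ext}^1(I_k,I_m)=0$. The first map is zero: any map $I_k\to N_m$ kills $JI_k$, which has finite codimension in $Q$, and $N_m$ has depth one.

Thus ${\rm Ext}^1(N_k,N_m)\cong{\rm Hom}(Q,N_m)$, which has depth one. Hence **$\Lambda$ is Cohen–Macaulay.** This shows that (c) implies (a), and completes the proof of the main result.

## 7 Central charges and volumes

With the quiver in hand, the relation between central charge and volume follows without any assumption on the multiplicities of mesons. The method is Eager's expansion of the matrix Hilbert series [18]. We include a short version for completeness.

Fix a trial Reeb vector $b$ with $(m_0,b)=3$, and give an element of charge $m$ the R-charge $\frac23(m,b)$. Let $\chi_M(s)={\rm tr}_M\,e^{-sR}$. The leading pole of $\chi_S$ gives the normalized volume $V(b)$ [19]. Since $S$ is Gorenstein, $e^{-s}\chi_S$ is odd in $s$. Hence
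$$e^{-s}\chi_S(s)=\frac{c}{s^3}+O(1/s),\qquad c=\frac{27}{8}V(b).$$

Shift the R-charges of each $M_i$ by a constant so that $\chi_{M_i}=d_i\chi_S\,(1+O(s^2))$. This fixes the charge $R_e(b)$ of every arrow $e$.

The character $\chi_{ij}$ of ${\rm Hom}(M_i,M_j)$ is then $d_id_j\chi_S\,(1+O(s^2))$. To see this, take a graded free submodule $M'\subset M_i$ of full rank, and let $\sigma$ be the sum of the charges of its generators. The leading term of $\chi_{M_i/M'}$ is $\sigma s\chi_S$. At each prime of height one, the cokernel of ${\rm Hom}(M_i,M_j)\to{\rm Hom}(M',M_j)$ has $d_j$ times the length of $M_i/M'$. Its character therefore cancels the subleading term $d_j\sigma s\chi_S$ of ${\rm Hom}(M',M_j)$. In matrix form,
$$e^{-s}\chi(s)=\frac{c\,dd^T}{s^3}+\frac{Y_1}{s}+Y_0+O(s). \tag{7.1}$$

The algebra $\Lambda$ is 3-Calabi–Yau [12], so each arrow is dual to a relation of charge $2-R_e$. The minimal resolutions of the simple modules show that the inverse of (7.1) is
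$$\mathsf M(s)=2\sinh s-\sum_{e:i\to j}\big(e^{s(1-R_e)}\mathsf E_{ij}-e^{-s(1-R_e)}\mathsf E_{ji}\big)=\sum_k\mathsf M_ks^k ,$$
where $\mathsf E_{ij}$ are the elementary matrices. The matrix $\mathsf M_k$ is antisymmetric for even $k$ and symmetric for odd $k$. Expanding the product of $\mathsf M$ with (7.1) gives
$$\mathsf M_0d=0,\qquad\mathsf M_1d=0,\qquad c\,\mathsf M_2dd^T+\mathsf M_0Y_1=0,\qquad c\,\mathsf M_3dd^T+\mathsf M_1Y_1+\mathsf M_0Y_0=1 .$$

The first equation is the cancellation of gauge anomalies. The second is the vanishing of the NSVZ beta functions, and it implies ${\rm tr}R=0$ at large $N_c$. Multiplying the fourth on the left by $d^T$ gives $c\,d^T\mathsf M_3d=1$. Since ${\rm tr}R^3=3N_c^2\,d^T\mathsf M_3d$, we obtain
$$a(b)=\frac9{32}{\rm tr}R^3=\frac{N_c^2}{4V(b)}\qquad\text{for every trial Reeb vector }b .$$

A baryonic symmetry $B$ gives an arrow $i\to j$ the charge $q_j-q_i$. It is non-anomalous when the vector $v_i=q_id_i$ satisfies $\mathsf M_0v=0$. The third equation then gives $v^T\mathsf M_2d=0$, which is ${\rm tr}R^2B=0$.

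So the trial central charge is stationary in all baryonic directions at the charges $R_e(b)$. Maximizing it over $b$ is the same as minimizing the volume, for every $T^2$ cone that has a quiver.

## A Review of tilting modules

The algebra $\Pi$ is the preprojective algebra of the affine Dynkin diagram of $\Gamma$. It has global dimension two, and for graded modules projective dimension and depth add up to two.

By the McKay correspondence [20], $\tilde Z$ has a tilting bundle $\tilde{\mathcal T}=\mathcal O\oplus\mathcal V_1\oplus\dots\oplus\mathcal V_r$ with endomorphism algebra $\Pi$. We have $c_1(\mathcal V_i)\cdot E_j=\delta_{ij}$, and the ranks are the dimensions of the irreducible representations of $\Gamma$.

For $\Gamma\ne1$, let $I_{s_i}=\Pi(1-e_i)\Pi$, where $e_i$ is the idempotent of node $i$. This ideal has codimension one. For $w$ in the affine Weyl group $W$, let $I_w$ be the product of these ideals along a reduced word. Iyama and Reiten [12, §§5–6] prove the following.

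- The map $w\mapsto I_w$ is a bijection onto the tilting modules of projective dimension at most one without repeated summands.
- We have $v\le w$ in the weak order if and only if ${\rm Ext}^1(I_v,I_w)=0$, if and only if $I_w$ is a quotient of copies of $I_v$.

The weak order is graded by length, and every nonempty subset has a greatest lower bound [21]. For $\Gamma=1$ the only tilting bundle is $\mathcal O$, and we take $W$ to be trivial.

We now state the two criteria used in Section 6. They are standard, and the second is the step in Iyama's rejective chains [22]. Modules over ${\rm End}\,A$ are finitely generated and are viewed as contravariant functors on ${\rm add}\,A$.

**(R1)** *Let $A'\in{\rm add}\,A$ be regular. If every ${\rm End}\,A$-module vanishing on $A'$ has finite projective dimension, then $A$ is regular.*

Given a module $\Phi$, resolve its restriction to $A'$ by a bounded complex $K^\bullet$ in ${\rm add}\,A'$. The cohomology of the cone of ${\rm Hom}(-,K^\bullet)\to\Phi$ vanishes on $A'$. So $\Phi$ has finite projective dimension.

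**(R2)** *Let $A'$ be regular, and let $\iota:A''\to A$ be a monomorphism with $A''\in{\rm add}\,A'$. Suppose that every map $A'\to A$ factors through $\iota$, and that ${\rm Hom}(A,A'')$ has codimension one in ${\rm End}\,A$. Then $A\oplus A'$ is regular, and it has exactly one indecomposable summand outside ${\rm add}\,A'$.*

The quotient of ${\rm End}(A\oplus A')$ by the maps factoring through ${\rm add}\,A'$ is $\mathbb C$. Its simple module is the cokernel of ${\rm Hom}(-,\iota)$, so it has projective dimension at most one. Now apply (R1).

## B The number of steps

We complete the proof of (T3). In ${\rm Pic}(\tilde Z)\otimes\mathbb R$, consider the alcoves cut out by the walls $\mu\cdot\alpha\in\mathbb Z$. The slopes $c_1/{\rm rk}$ of the summands of $\tilde{\mathcal T}$ are the vertices of the fundamental alcove.

A step at node $i$ replaces a summand $\mathcal V_i$ by a new one, $\mathcal V_i'$. The resolution of the simple $\Pi$-module gives $[\mathcal V_i]+[\mathcal V_i']=\sum_{j\sim i}[\mathcal V_j]$ in K-theory, where the sum runs over the neighbours of $i$ with multiplicity. This is the reflection formula for affine fundamental weights. So the tilting bundle with module $I_w$ corresponds to the alcove of $w$, and the length of $w$ is the number of walls crossed.

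Twisting by a nef divisor $D$ translates the fundamental alcove by $D$. This crosses $\sum_{\alpha>0}D\cdot\alpha=\ell(D)$ walls, which proves the claim on $\tilde Z$.

Now let $D$ be ample on $Z'$, and choose $k>0$ with $kD$ Cartier. The projection formula gives
$${\rm RHom}\big(\mathcal T_\circ,\mathcal T_\circ(kD)\big)={\rm RHom}\big(\tilde{\mathcal T},\tilde{\mathcal T}(k\pi^*D)\big).$$
So there are $k\ell(D)$ steps from $\mathcal T_\circ$ to $\mathcal T_\circ(kD)$.

The bundle $\mathcal T$ of (T3) satisfies $\mathcal T\le\mathcal T_\circ$. We can go from $\mathcal T$ to $\mathcal T_\circ(kD)$ through either $\mathcal T_\circ$ or $\mathcal T(kD)$, and twisting preserves lengths. Hence there are $k\ell(D)$ steps from $\mathcal T$ to $\mathcal T(kD)$, and $\ell(D)$ steps from $\mathcal T$ to $\mathcal T(D)$.
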